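\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bu}{\mathbf u}
\newcommand{\bL}{\mathbf L}
\newcommand{\gD}{\gamma_{D}}
\newcommand{\gN}{\gamma_{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\SF}{SpFlow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
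\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Maslov index and elliptic spectra]{The Maslov Index and the Spectra of Elliptic Operators without Regularity, Semiboundedness or Unique Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of self-adjoint realizations of second order elliptic systems with bounded measurable coefficients on an arbitrary bounded open set. First, we show that under unique continuation the spectral flow equals the Maslov index of the weak Cauchy data whenever both are defined. Neither semiboundedness nor continuity of the coefficients in the parameter is required. Without unique continuation we obtain a sharp bound for the difference and, for continuous families, an exact formula. Second, we compute the variation of the Morse index with no uniform lower bound and no Fredholm assumption on the boundary conditions. The answer is a sum of two one-sided Maslov indices, one of which accounts for the Dirichlet plane. Finally, we prove that the Fredholm assumption cannot be removed from the spectral flow formula. These results extend the index theorem of Y.~Latushkin and S.~Sukhtaiev, and correct it for boundary conditions that do not form a Fredholm pair with the Cauchy data.
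\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Two index formulas are the subject of this paper. Both concern a family $\{A_t\}_{t=\alpha}^\beta$ of self-adjoint elliptic operators and two paths of Lagrangian planes: the Cauchy data $\cK_t$ of the solutions of the homogeneous equation, and the boundary conditions $\cG_t$. The Maslov index of these paths is expected to be equal to (1) the spectral flow of the family, and (2) the difference of the Morse indices of $A_\alpha$ and $A_\beta$. We ask which of the customary assumptions are needed for these equalities.

The first formula goes back to \cite{CLM,N} and was given a functional analytic form by Boo\ss-Bavnbek and Furutani \cite{BF}. Boo\ss-Bavnbek and Zhu \cite{BZ2} allowed the domains to vary, under a weak inner unique continuation assumption, and Prokhorova \cite{Pr} developed an index theory for graph continuous families of extensions. Hu, Portaluri and Wu \cite{HPW2} have recently treated gap continuous paths of injective symmetric operators with finite dimensional boundary spaces. For Sturm--Liouville operators they remove injectivity by cutting the interval. These works start from a continuous family of underlying symmetric operators.

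The second formula, with Lagrangian planes in $H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)$, originates in the work of Deng and Jones \cite{DJ}, see also \cite{CJLS,CJM}. Our starting point is its general version due to Latushkin and Sukhtaiev \cite[Theorem 3.3]{LS},
\begin{equation}\label{LS}
\Mor(A_\alpha)-\Mor(A_\beta)=\Mas(\cK_t,\cG_t).
\end{equation}
There $\Omega$ and the scalar coefficients are smooth, so that unique continuation holds, and the coefficients are $C^1$ in $t$. The operators have domains in $H^1(\Omega)$, no essential spectrum in $(-\infty,0]$, and a common lower bound. Schr\"odinger operators on Lipschitz domains are also covered in \cite{LS}, and an abstract infinitesimal version is given in \cite{LS2}. More is known when the deficiency indices are finite. In that case Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} compare the Morse indices of two extensions without unique continuation, and the eigenvalues of Sturm--Liouville operators that escape to $-\infty$ are counted in \cite{HLWZ,HPW1}.

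We now describe our results. The operators are elliptic systems whose coefficients are only measurable, with bounds and a G\aa rding inequality uniform in $t$. The set $\Omega$ may be any bounded open set. It may also be unbounded, provided zero is not in the essential Dirichlet spectrum. Let $r(t)$ be the dimension of the space of solutions with zero Cauchy data, so that unique continuation gives $r=0$. Let $\Var^+(r)$ and $\Var^-(r)$ be the positive and negative variations of $r$ on $[\alpha,\beta]$.

First, suppose only that the two sides of the spectral flow formula are defined: $A_t$ is norm resolvent continuous, and $(\cK_t,\cG_t)$ is a continuous path of Fredholm pairs. Theorem \ref{t:sf} states that
\begin{equation}\label{main1}
-\Var^-(r)\le \SF(A_t)-\Mas(\cK_t,\cG_t)\le\Var^+(r).
\end{equation}
Hence the two indices agree if $r$ is constant. The operators need not be semibounded, and no continuity of the coefficients or of the minimal operators is assumed. Both bounds are attained in examples with $r\not\equiv0$. For continuous coefficients, Theorem \ref{t:probe} restores the equality, whatever $r$ may be, by adding finitely many interior moments to the Cauchy data. The proof of \eqref{main1} does not use the usual homotopy in the $(\lambda,t)$-plane. Instead, each small angle between $\cK_t$ and $\cG_t$ is converted into a test function for $A_t$.

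Second, we extend the Maslov index to pairs that are not Fredholm by counting eigenvalues on one side of the threshold only. Let $\cD$ be the Dirichlet plane. For continuous coefficients and constant $r$, Theorem \ref{t:morse} gives
\begin{equation}\label{main2}
\Mor(A_\alpha)-\Mor(A_\beta)=\Mas(\cK_t,\cG_t)+\Mas(\cG_t,\cD).
\end{equation}
The only conditions on $A_t$ are that each Morse index is finite and that $\cG_t$ is a continuous path of Lagrangian planes. The last term vanishes if the operators have a common lower bound, and then \eqref{main2} becomes \eqref{LS}.

Third, one would like the spectral flow formula to hold for all self-adjoint realizations with domains in $H^1(\Omega)$. Theorem \ref{t:sharp} shows that this is false. Through every invertible realization whose pair $(\cK,\cG)$ is not Fredholm there pass arbitrarily small loops of boundary conditions with nonzero spectral flow. Such realizations exist for the Laplacian on a ball, contrary to \cite[Theorem 3.2(ii)]{LS}. They also produce families that satisfy all hypotheses of \cite[Theorem 3.3]{LS}, have no conjugate points, and change their Morse index. Thus an extension of the Maslov index is needed for \eqref{LS} even in its original setting.

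Section \ref{s2} contains the assumptions and the basic facts on realizations and on the Maslov index. The three groups of results are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

We use the following notation. Scalar products are linear in the first argument. For a self-adjoint operator $S$, the spectral subspace of a Borel set $\Delta$ is $E_S(\Delta)$, and $\Mor(S):=\dim E_S((-\infty,0))$. For a Hermitian form $Q$, the number $n_-(Q)\le\infty$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite. Continuity of subspaces means norm continuity of the orthogonal projections. Finally, $\Var^\pm(r):=\sup\sum_j(r(t_j)-r(t_{j-1}))_\pm$, the supremum being taken over all partitions of $\cI:=[\alpha,\beta]$.

\section{Self-adjoint realizations and Lagrangian planes}\label{s2}

\subsection{Assumptions}
Let $\Omega\subset\R^n$ be open. All functions take values in $\C^m$, and $\partial_0u:=u$.

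\begin{hypothesis}\label{h1}
The functions $a^t_{jk}=(a^t_{kj})^*\in L^\infty(\Omega,\C^{m\times m})$, $0\le j,k\le n$, are bounded uniformly in $t\in\cI$. For some $c,c_0>0$ the forms
\[
\fl_t[u,v]:=\sum_{j,k=0}^n\la a^t_{jk}\partial_ku,\partial_jv\ra_{L^2},\qquad u,v\in H^1(\Omega),
\]
satisfy $\fl_t[u,u]+c\|u\|_{L^2}^2\ge c_0\|u\|_{H^1}^2$ for all $u\in H^1_0(\Omega)$ and $t\in\cI$. The Dirichlet operators $A^D_t$, defined by $\fl_t$ on $H_0^1(\Omega)$, satisfy $0\notin\Spec_{ess}(A_t^D)$.
\end{hypothesis}

The last condition is automatic for bounded $\Omega$. Hypothesis \ref{h1} is assumed throughout, while the next one is imposed only where stated. It holds for coefficients that are continuous in $t$ with values in $L^\infty(\Omega)$, and it also allows moving interfaces.

\begin{hypothesis}\label{h2}
For some compact set $S\subset\Omega$, the maps $t\mapsto a_{jk}^t$ are continuous with values in $L^1(S)$ and in $L^\infty(\Omega\setminus S)$.
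\end{hypothesis}

Let $\fh:=H^1(\Omega)/H_0^1(\Omega)$, with any Hilbert norm equivalent to the quotient norm, and let $\gD$ be the quotient map. Let $\cL^tu$ be the distribution $\fl_t[u,\cdot]$, and put $D_t:=\{u\in H^1(\Omega):\cL^tu\in L^2(\Omega)\}$. For $u\in D_t$ define $\gN^tu\in\fh$ by
\begin{equation}\label{green1}
\fl_t[u,v]=\la\cL^tu,v\ra+\la\gN^tu,\gD v\ra,\qquad v\in H^1(\Omega),
\end{equation}
and set $\Tr_tu:=(\gD u,\gN^tu)\in\cX:=\fh\times\fh$. The symplectic form on $\cX$ is
\[
\omega((f,g),(f',g')):=\la f,g'\ra-\la g,f'\ra=\la J(f,g),(f',g')\ra,\qquad J(f,g):=(-g,f).
\]
For a bounded Lipschitz domain, $\fh=H^{1/2}(\partial\Omega)$, and the Riesz isomorphism identifies $\cX$ with the symplectic space $H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)$ of \cite{LS}.

A subspace $\cF$ is \emph{Lagrangian} if it equals its $\omega$-annihilator $\cF^\circ$. Two Lagrangian planes form a \emph{Fredholm pair} if their sum is closed and has finite codimension, in which case their intersection is finite dimensional. They are \emph{transversal} if their sum is $\cX$. We put
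\begin{gather*}
\cD:=\{0\}\times\fh,\qquad \cK_t:=\{\Tr_tu:u\in D_t,\ \cL^tu=0\},\\
\cN_t:=\{u\in D_t:\cL^tu=0,\ \Tr_tu=0\},\qquad r(t):=\dim\cN_t.
\end{gather*}
The index $t$ is omitted when it is fixed. For a subspace $\cG\subset\cX$, the restriction of $\cL$ to $\Tr^{-1}(\cG)$ is denoted by $A_\cG$.

\begin{definition}
A \emph{realization} of $\cL$ is a self-adjoint operator $A$ in $L^2(\Omega)$ for which $\{u\in\dom A\cap D:Au=\cL u\}$ is a core. The closure of the set of traces of this core is denoted by $\cG(A)$. If the core is all of $\dom A$, we call $A$ an \emph{$H^1$-realization}.
\end{definition}

The operators of \cite{LS} are the $H^1$-realizations. By \eqref{green1},
\begin{equation}\label{green2}
\la\cL u,v\ra-\la u,\cL v\ra=\omega(\Tr u,\Tr v),\qquad u,v\in D.
\end{equation}
Thus $\omega$ vanishes on $\cG(A)$, and $\Tr u\in\cG(A)$ implies $u\in\dom A^*$ and $A^*u=\cL u$. Consequently,
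\begin{equation}\label{closure}
A=\overline{A_{\cG(A)}}\quad\text{for every realization }A.
\end{equation}

\subsection{Boundary systems}
We will need two modifications of the above setting, so we isolate the properties that are used. The following is the familiar description by a $\gamma$-field and a Weyl function, cf.\ \cite{BL}, at the single point $-c$.

\begin{definition}
Let $\cH,\fh$ be Hilbert spaces and let $c>0$. A \emph{boundary system} consists of $R=R^*\in\cB(\cH)$ with $I-cR$ Fredholm, an injective $P\in\cB(\fh,\cH)$, and $\Lambda=\Lambda^*\in\cB(\fh)$. For $y=(w,f)\in\cH\times\fh$ we put
\begin{equation}\label{system}
\bu y:=Rw+Pf,\qquad \bL y:=w-c\,\bu y,\qquad \Tr y:=(f,\Lambda f-P^*w).
\end{equation}
We define $\cK:=\Tr(\ker\bL)$, $\cN:=\bu(\ker\bL\cap\ker\Tr)$ and $r:=\dim\cN$. The operator $A_\cG$ has the graph $\{(\bu y,\bL y):\Tr y\in\cG\}$. Only those $\cG$ are considered for which this set is the graph of an operator.

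A family $(R_t,P_t,\Lambda_t)$, $t\in\cI$, with fixed $\cH,\fh,c$ is \emph{continuous} if the three operators are norm continuous. It is \emph{uniform} if they are uniformly bounded and, for each finite dimensional $E\subset\fh$, there is $C$ such that $\|f\|\le C\|P_tf\|$ for all $f\in E$, $t\in\cI$.
\end{definition}

A continuous family is uniform, by compactness. The map $y\mapsto(\bu y,\bL y)$ is injective because $P$ is. Direct substitution gives
\begin{gather}
\la\bL y,\bu y'\ra-\la\bu y,\bL y'\ra=\omega(\Tr y,\Tr y'),\label{green3}\\
\omega(\Tr y,x)=\la y,\Phi x\ra,\quad\text{where }\Phi(f,g):=(Pf,g-\Lambda f).\label{Phi}
\end{gather}

In the elliptic setting let $\cH=L^2(\Omega)$ and $R_t:=(A_t^D+c)^{-1}$. Let $P_tf$ be the solution $u\in H^1(\Omega)$ of $(\cL^t+c)u=0$, $\gD u=f$. Define $\Lambda_t$ by $\la\Lambda_tf,f'\ra:=(\fl_t+c)[P_tf,P_tf']$.

\begin{lemma}\label{l:pde}
(i) These operators form a uniform family of boundary systems. The map $\bu_t$ is a bijection onto $D_t$ that takes $\bL_t$ and the trace in \eqref{system} to $\cL^t$ and $\Tr_t$.

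(ii) The space $\{u\in D_t:\Tr_tu=0\}$ is dense in $H_0^1(\Omega)$.

(iii) Under Hypothesis \ref{h2} the family is continuous.
\end{lemma}

\begin{proof}
(i) By the Lax--Milgram theorem, $R_t$ and $P_t$ are well defined and uniformly bounded as maps into $H^1(\Omega)$. Each $u\in D_t$ is uniquely written as $R_tw+P_tf$, with $w=(\cL^t+c)u$ and $f=\gD u$. Taking $v=P_tf'$ in \eqref{green1} gives $\gN^tu=\Lambda_tf-P_t^*w$. The operator $I-cR_t=A_t^DR_t$ is Fredholm by Hypothesis \ref{h1}. Suppose that $\|f_j\|=1$ and $P_{t_j}f_j\to0$ in $L^2$. Then $P_{t_j}f_j\to0$ weakly in $H^1$, so $f_j\to0$ weakly. This is impossible in a finite dimensional space, and so the family is uniform.

(ii) For real $\chi\in C_0^\infty(\Omega)$ we have
\[
\fl[\chi u,\chi u]=\operatorname{Re}\fl[u,\chi^2u]+\sum_{j,k\ge1}\la a_{jk}(\partial_k\chi)u,(\partial_j\chi)u\ra .
\]
This gives the Caccioppoli inequality
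\begin{equation}\label{cacc}
\|\chi u\|_{H^1}^2\le C_\chi(\|\cL u\|_{L^2}+\|u\|_{L^2})\|u\|_{L^2(\operatorname{supp}\chi)},\qquad u\in D.
\end{equation}
The space in question is $R(\ker P^*)$. Let $v\in H_0^1(\Omega)$ be orthogonal to it with respect to $\fl+c$. Then $v\perp\ker P^*$ in $L^2$, so $v$ is an $L^2$-limit of functions $Pf_j$. By \eqref{cacc} they converge in $H^1_{loc}$. Hence $(\cL+c)v=0$, and $v=0$.

(iii) Fix $s\in\cI$. Rellich's theorem and \eqref{cacc}, applied to differences, show that the functions $\partial_k\bu_sy$ with $\|y\|\le1$ form a precompact set in $L^2(S)$. As $t\to s$, multiplication by $a_{jk}^t-a_{jk}^s$ tends to zero strongly on $L^2(S)$ and in norm on $L^2(\Omega\setminus S)$. Therefore
\[
\rho(t):=\sup\big\{|(\fl_t-\fl_s)[\bu_sy,v]|:\|y\|\le1,\ \|v\|_{H^1}\le1\big\}\to0 .
\]
The function $v=\bu_ty-\bu_sy$ lies in $H_0^1(\Omega)$ and satisfies $(\fl_t+c)[v,v]=-(\fl_t-\fl_s)[\bu_sy,v]$. Thus $c_0\|v\|_{H^1}\le\rho(t)\|y\|$, and $R_t$, $P_t$ are continuous. So is $\Lambda_t$, since $\la(\Lambda_t-\Lambda_s)f,f'\ra=(\fl_t-\fl_s)[P_sf,P_tf']$.
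\end{proof}

\begin{lemma}\label{l:basic}
For every boundary system, $r<\infty$, $\ran\bL=\cN^\perp$, and $\ran\Tr$ is dense in $\cX$. The plane $\cK$ is Lagrangian, the pair $(\cK,\cD)$ is Fredholm, and
\begin{equation}\label{dimker}
\dim\ker A_\cG=\dim(\cK\cap\cG)+r .
\end{equation}
\end{lemma}

\begin{proof}
The range of $\bL$ contains $\ran(I-cR)$, so it is closed and has finite codimension. Its orthogonal complement is $\ker(I-cR)\cap\ker P^*=\cN$. The range of $\Tr$ is dense by \eqref{Phi}, because $\Phi$ is injective.

By \eqref{green3}, $\cK\subset\cK^\circ$. If $x=(f,g)\in\cK^\circ$, then $\Phi x\perp\ker\bL$, and hence $\Phi x=\bL^*\varphi$ for some $\varphi\in\cH$. This means that $Pf=\varphi-cR\varphi$ and $g-\Lambda f=-cP^*\varphi$. For $y=(c\varphi,f)$ we get $\bL y=0$ and $\Tr y=x$. Thus $\cK=\cK^\circ$. The space $\cK+\cD=\{(f,g):Pf\in\ran(I-cR)\}$ is closed and has finite codimension.

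Finally, $\bu$ maps $\{y\in\ker\bL:\Tr y\in\cG\}$ bijectively onto $\ker A_\cG$, while $\Tr$ maps this space onto $\cK\cap\cG$ with a kernel of dimension $r$.
\end{proof}

\begin{proposition}\label{p:sa}
Let $\cG$ be a Lagrangian plane such that $(\cK,\cG)$ is a Fredholm pair. Then $A_\cG$ is self-adjoint and $0\notin\Spec_{ess}(A_\cG)$. Moreover, $\cG+\ran\Tr=\cX$, and $\cG\cap\ran\Tr$ is dense in $\cG$.
\end{proposition}

\begin{proof}
The operator $A_\cG$ is symmetric by \eqref{green3}, so $\ran A_\cG\subset(\ker A_\cG)^\perp$. Let $\varphi\perp\ker A_\cG$. Since $\cN\subset\ker A_\cG$, we have $\varphi=\bL y$ for some $y$. By \eqref{green3}, $\Tr y\in(\cK\cap\cG)^\circ=\cK+\cG$. Subtracting an element of $\ker\bL$ from $y$, we achieve $\Tr y\in\cG$. Hence $\ran A_\cG=(\ker A_\cG)^\perp$. So $A_\cG$ is the orthogonal sum of zero, on a finite dimensional space, and a symmetric bijection. The latter is self-adjoint and has a bounded inverse.

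The space $\ran\Tr$ is dense and contains $\cK$, and $\cK+\cG$ is closed of finite codimension. Therefore $\cG+\ran\Tr=\cX$, and $(\cK+\cG)\cap\ran\Tr$ is dense in $\cK+\cG$. The bounded projection of $\cK+\cG$ onto $\cG$ along $\cK\ominus(\cK\cap\cG)$ maps this dense set into $\cG\cap\ran\Tr$.
\end{proof}

In the elliptic setting, every such $\cG$ thus defines an $H^1$-realization with $\cG(A_\cG)=\cG$. In particular, $A^D=A_\cD$ and $\cG(A^D)=\cD$.

\begin{proposition}\label{p:cont}
Consider a continuous family of boundary systems.

(i) If $r$ is constant, then $\cK_t$ is continuous.

(ii) Let $\cG_t$ be a continuous path of Lagrangian planes, and let each pair $(\cK_t,\cG_t)$ be Fredholm. Then the operators $A_t:=A_{\cG_t}$ are norm resolvent continuous.
\end{proposition}

\begin{proof}
(i) A norm continuous family of semi-Fredholm operators with constant finite nullity, or constant finite deficiency, has continuous kernels and ranges. Apply this first to $\bL_t$, whose deficiency is $r$. Then apply it to the restrictions of $\Tr_t$ to the continuous family $\ker\bL_t$. These have nullity $r$ and closed ranges $\cK_t$.

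(ii) Fix $s$. Let $B_t$ be the orthogonal projection onto $\cG_t^\perp$ followed by that onto $\cG_s^\perp$. For $t$ near $s$ it maps $\cX$ onto $\cG_s^\perp$ with kernel $\cG_t$. By Proposition \ref{p:sa}, the operator $S_ty:=(\bL_ty-i\bu_ty,B_t\Tr_ty)$ is a bijection onto $\cH\times\cG_s^\perp$. It is norm continuous in $t$, and $(A_t-i)^{-1}\varphi=\bu_tS_t^{-1}(\varphi,0)$.
\end{proof}

\subsection{The one-sided Maslov index}\label{s:maslov}
Let $\cF$ be a Lagrangian plane. Then $\cX=\cF\oplus J\cF$, and
\[
\omega(a+Jb,a'+Jb')=\la a,b'\ra-\la b,a'\ra,\qquad a,b,a',b'\in\cF.
\]
In these coordinates the Lagrangian planes are the self-adjoint relations in $\cF$. So for each Lagrangian $\cG$ there are a closed subspace $\cF_\infty\subset\cF$ and a self-adjoint operator $T=T(\cF,\cG)$ in $\cF\ominus\cF_\infty$ such that
\begin{equation}\label{T}
\cG=\{a-J(Ta+b):a\in\dom T,\ b\in\cF_\infty\}.
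\end{equation}
We will use three properties of $T$.

\begin{itemize}
\item[(a)] $\cF\cap\cG=\ker T$. The pair $(\cF,\cG)$ is Fredholm if and only if $0\notin\Spec_{ess}(T)$, and transversal if and only if $0\notin\Spec(T)$.
\item[(b)] For $\eps>0$ the plane $\cF^\eps:=(I+\eps J)\cF$ is Lagrangian and transversal to $\cF$. It is transversal to $\cG$ if and only if $-\eps\notin\Spec(T)$, and $\dim(\cF^\eps\cap\cG)=\dim\ker(T+\eps)$.
\item[(c)] Let $\cF_t,\cG_t$ be continuous and $T_t:=T(\cF_t,\cG_t)$. A compact subset of $\R$ that misses $\Spec(T_s)$ also misses $\Spec(T_t)$ for $t$ near $s$. If $p,q\notin\Spec(T_s)$, then the subspaces $E_{T_t}((p,q))\subset\cX$ are continuous near $s$.
\end{itemize}

The first two are read off from \eqref{T}. For the third, write $\cF$ and $\cG$ as the graphs of unitary maps $U_\cF,U_\cG:\ker(J+i)\to\ker(J-i)$, which depend continuously on the planes, see \cite{BZ1}. The unitary map $(I-iJ)/\sqrt2$ from $\cF$ onto $\ker(J-i)$ transforms $(I+iT)(I-iT)^{-1}\oplus(-I_{\cF_\infty})$ into $U_\cF U_\cG^{-1}$, and (c) follows. We put
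\[
n(\cF,\cG;\eps):=\dim E_{T(\cF,\cG)}((-\eps,0)).
\]

\begin{definition}\label{d:mas}
A continuous path $(\cF_t,\cG_t)$ of pairs of Lagrangian planes is \emph{admissible} if for each $s\in\cI$ there is $\eps>0$ such that $n(\cF_t,\cG_t;\eps)<\infty$ for all $t$ near $s$. Decreasing $\eps$, we may assume that $-\eps\notin\Spec(T_t)$ for $t$ near $s$. Choose a partition $\alpha=t_0<\dots<t_N=\beta$ and numbers $\eps_j>0$ having both properties on $[t_{j-1},t_j]$, and set
\begin{equation}\label{mas}
\Mas(\cF_t,\cG_t):=\sum_{j=1}^N\big(n(\cF_{t_{j-1}},\cG_{t_{j-1}};\eps_j)-n(\cF_{t_j},\cG_{t_j};\eps_j)\big).
\end{equation}
\end{definition}

If $\eps$ and $\eps'$ both have these properties on an interval, then $n(\cF_t,\cG_t;\eps)-n(\cF_t,\cG_t;\eps')$ is constant there by (c). Hence \eqref{mas} does not depend on the choices. This is the construction of Phillips \cite{Ph}, applied on one side of zero. The spectral flow of a norm resolvent continuous path of self-adjoint Fredholm operators $A_t$ is given by the same formula with $A_t$ in place of $T_t$, see \cite{BLP}.

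Every continuous path of Fredholm pairs is admissible. For such a path $\dim E_{T_t}((-\eps,\eps))$ is finite and locally constant when $\eps$ is small. So \eqref{mas} is the counterclockwise spectral flow of $U_{\cF_t}U_{\cG_t}^{-1}$ through $1$, that is, the usual Maslov index with the sign and endpoint conventions of \cite{LS}.

\section{The Maslov index and the spectral flow}\label{s3}

\subsection{A general result}
The next theorem does not use Hypothesis \ref{h2}.

\begin{theorem}\label{t:sf}
Assume Hypothesis \ref{h1}. Let $A_t$ be a norm resolvent continuous family of realizations of $\cL^t$, and let $\cG_t:=\cG(A_t)$. Suppose that $(\cK_t,\cG_t)$ is a continuous path of Fredholm pairs of Lagrangian planes. Then
\[
-\Var^-(r)\le\SF(A_t)-\Mas(\cK_t,\cG_t)\le\Var^+(r).
\]
In particular, $\SF(A_t)=\Mas(\cK_t,\cG_t)$ if $r$ is constant. The same holds, under the same continuity and Fredholm assumptions, for the operators $A_t=A_{\cG_t}$ of any uniform family of boundary systems.
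\end{theorem}

\begin{proof}
By \eqref{closure}, Proposition \ref{p:sa} and Lemma \ref{l:pde}, it suffices to prove the last assertion. Fix $s\in\cI$ and write $T_t:=T(\cK_t,\cG_t)$. Choose $\eps>0$ so that neither $T_s$ nor $A_s$ has nonzero spectrum in $[-\eps,\eps]$. Put
\begin{gather*}
E_t:=E_{T_t}((-\eps,\eps)),\qquad E_t^\pm:=E_{T_t}(\pm(0,\eps)),\\
k_\pm(t):=\dim E_t^\pm,\qquad N_\pm(t):=\dim E_{A_t}(\pm(0,\eps)).
\end{gather*}
By property (c), as $t\to s$ the space $E_t$ tends to the finite dimensional space $E_s=\cK_s\cap\cG_s$, and $\eta(t):=\|T_t|_{E_t}\|\to0$. Below, $t$ is close to $s$ and the constants $C$ do not depend on $t$.

\textbf{Step 1.} We construct test functions. Since the family is uniform, the operators $\Phi_t$ from \eqref{Phi} are uniformly bounded, and uniformly bounded below on $E_s$. Hence $\|x\|\le C\|\Phi_tx\|$ for $x\in E_t$. By duality, for each $e\in E_t$ there is $y$, depending linearly on $e$, such that
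\[
\|y\|\le C\|e\|,\qquad \omega(\Tr_ty,x)=\la e,x\ra\quad\text{for all }x\in E_t.
\]
Write $\Tr_ty=p-Jq$ with $p,q\in\cK_t$. Then $\omega(\Tr_ty,x)=\la q,x\ra$ for $x\in\cK_t$. Consequently,
\[
q=e+q_1+b,\qquad q_1\in E_{T_t}(\R\setminus(-\eps,\eps)),\quad b\in(\cK_t)_\infty .
\]
Now let $e\in E_t^\pm$, and put $a:=T_t^{-1}(e+q_1)$, the inverse being taken on the orthogonal complement of the kernel. Choose $y'\in\ker\bL_t$, depending linearly on $e$, with $\Tr_ty'=a-p$. By \eqref{T},
\[
\Tr_t(y+y')=a-J(T_ta+b)\in\cG_t.
\]
Thus $v:=\bu_t(y+y')$ belongs to $\dom A_t$, and $A_tv=\bL_ty$.

\textbf{Step 2.} We show that $N_\pm(t)\ge k_\pm(t)$. No bound on $y'$ is needed, because \eqref{green3} gives $\la\bL_ty,\bu_ty'\ra=\la q,a-p\ra$. Therefore
\[
\la A_tv,v\ra=\la e,T_t^{-1}e\ra+\la q_1,T_t^{-1}q_1\ra-\la q,p\ra+\la\bL_ty,\bu_ty\ra .
\]
The last three terms, and also $\|A_tv\|^2$, are bounded by $C\|e\|^2$. For $e\ne0$ we have $\pm\la e,T_t^{-1}e\ra\ge\|e\|^2/\eta(t)$. Hence, for $t$ close enough to $s$,
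\[
\eps^{-1}\|A_tv\|^2\mp\la A_tv,v\ra\le\big(C-\eta(t)^{-1}\big)\|e\|^2<0,\qquad 0\ne e\in E_t^\pm .
\]
So the form on the left is negative definite on a space of dimension $k_\pm(t)$. The function $\eps^{-1}\lambda^2\mp\lambda$ is negative exactly on $\pm(0,\eps)$, and the claim follows from the spectral theorem.

\textbf{Step 3.} We count dimensions. Both $\dim E_t$ and $\dim E_{A_t}((-\eps,\eps))$ are constant near $s$. Subtracting one from the other and using \eqref{dimker}, we obtain
\[
(N_-(t)-k_-(t))+(N_+(t)-k_+(t))+r(t)=r(s).
\]
By Step 2, $0\le N_-(t)-k_-(t)\le r(s)-r(t)$. Let $d(t)$ be the spectral flow minus the Maslov index, both taken over $[\alpha,t]$. By the definitions, $d(t)-d(s)=-(N_-(t)-k_-(t))$ for $t$ near $s$, on either side. Thus $d(t)-d(s)$ lies between $0$ and $r(t)-r(s)$ for all $t$ in a neighbourhood of $s$.

By compactness there is a partition of $\cI$ each of whose intervals lies in such a neighbourhood of one of its endpoints. On each interval the increment of $d$ lies between $0$ and the increment of $r$. Summation completes the proof.
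\end{proof}

If Hypothesis \ref{h2} holds and $r$ is constant, then by Proposition \ref{p:cont} the theorem applies to every continuous Lagrangian path $\cG_t$ for which the pairs $(\cK_t,\cG_t)$ are Fredholm.

\subsection{The spectral flow without unique continuation}
We first show that the bounds in Theorem \ref{t:sf} are sharp.

\begin{example}\label{e:fil}
Let $n\ge3$. Filonov \cite{Fi} constructed a positive definite H\"older continuous matrix function $a$ and a number $\lambda_0$ such that $-\operatorname{div}(a\nabla u)=\lambda_0u$ has a nonzero compactly supported solution. Let $\Omega$ be a ball containing its support. Put $\cL^t:=-\operatorname{div}a\nabla-\lambda_0+t$ for $|t|\le\delta$, where $\delta<c$ is so small that $A_t^D$ is invertible for $t\ne0$. Then $\Var^+(r)=\Var^-(r)=r(0)\ge1$.

For $\varphi\in\cN_0$ we have $(\cL^t+c)\varphi=(t+c)\varphi$ and $\Tr_t\varphi=0$. Hence $R_t\varphi=(t+c)^{-1}\varphi$ and $P_t^*\varphi=0$. Replacing $\cH$ by $\cN_0^\perp$ therefore gives a continuous family of boundary systems with the same planes $\cK_t$ and with $r=0$. By Proposition \ref{p:cont} and Theorem \ref{t:sf}, $\cK_t$ is continuous and
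\[
\Mas(\cK_t,\cD)=\SF(A_t^D|_{\cN_0^\perp})=\SF(A_t^D)-r(0).
\]
So the upper bound is attained. Reversing the parameter gives equality in the lower bound.
\end{example}

An exact formula requires some information from the interior of $\Omega$, and finitely many moments suffice. They play the role of the interior cut in \cite{HPW2}. For a finite dimensional space $M\subset L^2(\Omega)$ with orthogonal projection $\Pi$, we define two subspaces of $(\fh\times M)\times(\fh\times M)$:
\begin{align*}
\cK_t^M&:=\big\{\big((\gD u,\cL^tu),(\gN^tu,-\Pi u)\big):u\in D_t,\ \cL^tu\in M\big\},\\
\cG_t^M&:=\big\{\big((f,0),(g,\mu)\big):(f,g)\in\cG_t,\ \mu\in M\big\}.
\end{align*}

\begin{theorem}\label{t:probe}
Assume Hypotheses \ref{h1} and \ref{h2}. Let $\cG_t$ be a continuous path of Lagrangian planes such that each pair $(\cK_t,\cG_t)$ is Fredholm, and let $A_t:=A_{\cG_t}$. There is a finite dimensional space $M$ with $\cN_t\cap M^\perp=\{0\}$ for all $t\in\cI$. For every such $M$, $(\cK^M_t,\cG^M_t)$ is a continuous path of Fredholm pairs of Lagrangian planes, and
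\[
\SF(A_t)=\Mas(\cK_t^M,\cG_t^M).
\]
\end{theorem}

\begin{proof}
For any $M$, keep $R_t$ and define, for $(f,\mu)\in\fh\times M$,
\[
P_t^M(f,\mu):=P_tf+R_t\mu,\qquad \Lambda_t^M(f,\mu):=\big(\Lambda_tf-P_t^*\mu,\,-\Pi(P_tf+R_t\mu)\big).
\]
The operator $\Lambda_t^M$ is self-adjoint, and $P_t^M$ is injective by Lemma \ref{l:pde}(i). So this is a continuous family of boundary systems. For $y=(w,(f,\mu))$ put $u:=R_t(w+\mu)+P_tf\in D_t$. The three maps \eqref{system} of the new system send $y$ to
\[
u,\qquad\cL^tu-\mu,\qquad\big((\gD u,\mu),(\gN^tu,-\Pi u)\big).
\]
Hence its Cauchy data plane is $\cK_t^M$, its space $\cN$ is $\cN_t\cap M^\perp$, and $\cG_t^M$ defines the operator $A_t$.

By Lemma \ref{l:basic}, the condition $\cN_t\cap M^\perp=\{0\}$ means that the second map is onto. This is an open condition in $t$, and it holds at $t=s$ if $M=\cN_s$. A finite sum of the spaces $\cN_s$ therefore works for all $t$.

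The sum $\cK_t^M+\cG_t^M$ contains all $((f,0),(g,\mu))$ with $(f,g)\in\cK_t+\cG_t$ and $\mu\in M$. So it is closed and has finite codimension. It remains to apply Proposition \ref{p:cont} and Theorem \ref{t:sf} to the new family, for which $r=0$.
\end{proof}

\section{The Maslov and Morse indices}\label{s4}

\subsection{The triple index}
For Lagrangian planes $\cF_1,\cF_2,\cF_3$ consider the triples $x_j\in\cF_j$ with $x_1+x_2+x_3=0$. On the space of such triples
\[
\omega(x_1,x_2)=\omega(x_2,x_3)=\omega(x_3,x_1)=-\omega(x_2,x_1)
\]
is a Hermitian form, introduced by Wall \cite{W}. Its negative index $\nu(\cF_1,\cF_2,\cF_3)$ is invariant under cyclic permutations. If $(\cF_1,\cF_3)$ is a Fredholm pair, we put
\[
\iota(\cF_1,\cF_2,\cF_3):=\nu(\cF_1,\cF_2,\cF_3)+\dim(\cF_1\cap\cF_3)-\dim(\cF_1\cap\cF_2\cap\cF_3).
\]
In finite dimensions this is, up to sign conventions, the index of Duistermaat \cite{D}, and Proposition \ref{p:horm} below is then a form of the results of \cite{ZWZ}. We need it when two of the three pairs may fail to be Fredholm.

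In the notation of \eqref{T}, the triples for $(\cF,\cG,\cF^\eps)$ are given by $x_1=a+\eps^{-1}(Ta+b)$ and $x_2=-a+J(Ta+b)$. The form equals $\la Ta,a\ra+\eps^{-1}(\|Ta\|^2+\|b\|^2)$, so
\begin{equation}\label{nun}
\nu(\cF,\cG,\cF^\eps)=n(\cF,\cG;\eps).
\end{equation}

The next lemma is classical, cf.\ \cite{Ma}. We include the proof because the indices may be infinite. The $Q$-orthogonal complement of $Y$ is denoted by $Y^Q$.

\begin{lemma}\label{l:restr}
Let $Q$ be a bounded Hermitian form on a Hilbert space $E$. Let $Y$ be a closed subspace on which $Q$ is represented by a Fredholm operator. Then
\[
n_-(Q)=n_-(Q|_Y)+n_-(Q|_{Y^Q})+\dim(Y\cap Y^Q)-\dim(Y\cap E^Q).
\]
\end{lemma}

\begin{proof}
On $Y_1:=Y\ominus(Y\cap Y^Q)$ the form is represented by an invertible operator, so $E=Y_1\dotplus Y_1^Q$. Let $Y_2$ be a complement of $Y\cap E^Q$ in $Y\cap Y^Q$, and let $d:=\dim Y_2$. No nonzero vector of $Y_2$ is $Q$-orthogonal to $Y_1^Q$. Hence $Q$ pairs $Y_2$ nondegenerately with some $d$-dimensional $Y_3\subset Y_1^Q$. Since $Q$ vanishes on $Y_2$, it is nondegenerate on $Y_2\dotplus Y_3$ and has negative index $d$ there. We obtain a $Q$-orthogonal decomposition $E=Y_1\dotplus(Y_2\dotplus Y_3)\dotplus E'$, and $Y^Q=Y_2\dotplus E'$. The three summands have negative indices $n_-(Q|_Y)$, $d$ and $n_-(Q|_{Y^Q})$.
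\end{proof}

\begin{lemma}\label{l:coc}
Let $\cF_1,\cF_2,\cF_3,\cZ$ be Lagrangian planes. Assume that $(\cF_1,\cF_3)$ is a Fredholm pair and that $\cZ$ is transversal to $\cF_1$ and $\cF_3$. Then
\[
\nu(\cF_1,\cF_2,\cZ)+\nu(\cF_2,\cF_3,\cZ)\le\nu(\cF_1,\cF_3,\cZ)+\iota(\cF_1,\cF_2,\cF_3),
\]
with equality if $\cZ$ is also transversal to $\cF_2$.
\end{lemma}

\begin{proof}
Let $B:=J\cZ$ and write $[f,g]:=f+Jg$ for $f,g\in B$. For $j=1,3$ we have $\cF_j=\{[f,S_jf]:f\in B\}$ with bounded self-adjoint $S_j$, and $S_1-S_3$ is Fredholm. Directly from the definition,
\begin{equation}\label{chart}
\nu(\cF_1,\cF_3,\cZ)=\Mor(S_1-S_3).
\end{equation}
Likewise, $\nu(\cF_1,\cF_2,\cZ)$ and $\nu(\cF_2,\cF_3,\cZ)$ are the negative indices of the forms
\begin{equation}\label{two}
\la S_1f,f\ra-\la g,f\ra\quad\text{and}\quad\la g,f\ra-\la S_3f,f\ra,\qquad[f,g]\in\cF_2.
\end{equation}
For $z=(a,[f,g])$ and $z'=(a',[f',g'])$ in $E:=B\times\cF_2$ define the Hermitian form
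\[
Q(z,z'):=\la S_1a,a'\ra-\la S_3(a+f),a'+f'\ra+\la g,f'\ra+\la g,a'\ra+\la a,g'\ra .
\]
On $Y:=B\times\{0\}$ it is represented by $S_1-S_3$. The space $Y^Q$ is given by the equation $S_1a+g=S_3(a+f)$. This says that
\[
x_1=[a,S_1a],\qquad x_2=[f,g],\qquad x_3=-[a+f,S_3(a+f)]
\]
add up to zero, and then $Q(z,z)=\la a,g\ra-\la S_1a,f\ra=\omega(x_1,x_2)$. The map $a\mapsto[a,S_1a]$ identifies $Y\cap Y^Q$ with $\cF_1\cap\cF_3$, and $Y\cap E^Q$ with $\cF_1\cap\cF_2\cap\cF_3$. By Lemma \ref{l:restr}, $n_-(Q)$ is the right-hand side of the asserted inequality.

The subspaces $\{a=-f\}$ and $\{a=0\}$ of $E$ are $Q$-orthogonal, and the restrictions of $Q$ to them are the forms \eqref{two}. This proves the inequality. If $\cZ$ is transversal to $\cF_2$, then $E$ is the direct sum of these two subspaces, and equality holds.
\end{proof}

\begin{proposition}\label{p:horm}
Let $\cK_t,\cG_t$ be continuous paths of Lagrangian planes. Assume that $(\cK_t,\cD)$ is a Fredholm pair and $\iota(t):=\iota(\cK_t,\cG_t,\cD)<\infty$ for all $t$. Then $(\cK_t,\cG_t)$ and $(\cG_t,\cD)$ are admissible, and
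\[
\iota(\alpha)-\iota(\beta)=\Mas(\cK_t,\cG_t)+\Mas(\cG_t,\cD)-\Mas(\cK_t,\cD).
\]
\end{proposition}

\begin{proof}
Fix $s\in\cI$. All assertions below are for $t$ near $s$, and we use \eqref{nun} and properties (a)--(c) of Section \ref{s:maslov}.

\textbf{Step 1.} Choose $\eps_0>0$ so that $T(\cK_s,\cD)$ has no nonzero spectrum in $[-\eps_0,\eps_0]$. Lemma \ref{l:coc} for $(\cK_t,\cG_t,\cD,\cK_t^{\eps_0})$ gives
\[
n(\cK_t,\cG_t;\eps_0)\le n(\cK_t,\cD;\eps_0)+\iota(t)<\infty .
\]
Thus $(\cK_t,\cG_t)$ is admissible. Choose $\eps\in(0,\eps_0)$ with $-\eps\notin\Spec T(\cK_s,\cG_s)$. Then $\cZ_t:=\cK_t^\eps$ is transversal to $\cK_t$, $\cG_t$ and $\cD$, and the lemma gives
\begin{equation}\label{eq1}
n(\cK_t,\cG_t;\eps)+\nu(\cG_t,\cD,\cZ_t)=n(\cK_t,\cD;\eps)+\iota(t)<\infty.
\end{equation}

\textbf{Step 2.} Choose $\eta_0>0$ so that $T(\cG_t,\cZ_t)$ has no spectrum in $[-\eta_0,0]$. For $0<\eta\le\eta_0$, Lemma \ref{l:coc} applies to $(\cG_t,\cD,\cZ_t,\cG_t^\eta)$. Since $n(\cG_t,\cZ_t;\eta)=0$ and $\cG_t\cap\cZ_t=\{0\}$, it gives
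\begin{equation}\label{eq2}
n(\cG_t,\cD;\eta)+\nu(\cD,\cZ_t,\cG_t^\eta)\le\nu(\cG_t,\cD,\cZ_t)<\infty.
\end{equation}
Thus $(\cG_t,\cD)$ is admissible. Fix $\eta$ with $-\eta\notin\Spec T(\cG_s,\cD)$. Then $\cZ_t$, $\cG_t^\eta$ and $\cD$ are pairwise transversal, so the first inequality in \eqref{eq2} is an equality. By \eqref{chart}, $\nu(\cD,\cZ_t,\cG_t^\eta)=\nu(\cZ_t,\cG_t^\eta,\cD)$ is the Morse index of a norm continuous family of invertible self-adjoint operators. Hence it is constant.

\textbf{Step 3.} By \eqref{eq1} and \eqref{eq2}, the function
\[
\iota(t)-n(\cK_t,\cG_t;\eps)-n(\cG_t,\cD;\eta)+n(\cK_t,\cD;\eps)
\]
is constant near $s$. The numbers $\eps$ and $\eta$ are allowed in Definition \ref{d:mas} for the respective paths. Summing over a sufficiently fine partition of $\cI$ proves the formula.
\end{proof}

\subsection{The Morse index formula}
The following proposition belongs to a line of results that includes Friedlander's comparison of the Dirichlet and Neumann problems \cite{Fr}. Its counterpart for finite deficiency indices is in \cite{BCLS,HPW1}.

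\begin{proposition}\label{p:static}
Let $A$ be a realization of $\cL$ such that $\cG:=\cG(A)$ is Lagrangian. Then
\[
\Mor(A)=\Mor(A^D)+\iota(\cK,\cG,\cD),
\]
where infinite values are allowed. If $A\ge-c_1$, then $\la g,f\ra\le C\|f\|^2$ for $(f,g)\in\cG$, with $C$ depending on $c_1$ but not on $t$ or $A$.
\end{proposition}

\begin{proof}
On $E:=\{(u,g)\in H^1(\Omega)\times\fh:(\gD u,g)\in\cG\}$ consider the bounded Hermitian form
\[
Q((u,g),(u',g')):=\fl[u,u']-\la g,\gD u'\ra .
\]
Let $E_A\subset E$ consist of the pairs $(u,\gN u)$ with $u\in\dom A_\cG$. On $E_A$ the form equals $\la Au,u\ra$. The map $(u,g)\mapsto(\gD u,g)$ sends $E$ onto $\cG$ and has the kernel $Y:=H_0^1(\Omega)\times\{0\}$. The image of $E_A$ is dense in $\cG$, and the closure of $E_A$ contains $Y$ by Lemma \ref{l:pde}(ii). So $E_A$ is dense in $E$. In view of \eqref{closure}, $\Mor(A)=n_-(Q)$. If $A\ge-c_1$, then $Q\ge-c_1\|u\|_{L^2}^2$ on $E$, and the choice $u=Pf$ gives the last assertion.

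Equip $H_0^1(\Omega)$ with the scalar product $\fl+c$, and let $j$ be its embedding into $L^2(\Omega)$. Then $Q|_Y$ is represented by $I-cj^*j$. This operator is Fredholm because $I-cjj^*=I-cR$ is. Also, $n_-(Q|_Y)=\Mor(A^D)$.

Next, $Y^Q=\{(u,g)\in E:\cL u=0\}$. The formulas $x_1=\Tr u$, $x_2=-(\gD u,g)$, $x_3=(0,g-\gN u)$ map $Y^Q$ onto the space of triples for $(\cK,\cG,\cD)$, and take $Q$ to $\omega(x_1,x_2)$. Hence $n_-(Q|_{Y^Q})=\nu(\cK,\cG,\cD)$.

Finally, $Y\cap Y^Q=\ker A_\cD\times\{0\}$ and $Y\cap E^Q=\ker A_{\cD\cap\cG}\times\{0\}$. By \eqref{dimker} their dimensions are $\dim(\cK\cap\cD)+r$ and $\dim(\cK\cap\cG\cap\cD)+r$. Now apply Lemma \ref{l:restr}.
\end{proof}

\begin{theorem}\label{t:morse}
Assume Hypothesis \ref{h1}, and suppose that $\cK_t$ is continuous and $A_t^D$ is norm resolvent continuous. Let $A_t$ be realizations of $\cL^t$ with $\Mor(A_t)<\infty$, such that $\cG_t:=\cG(A_t)$ is a continuous path of Lagrangian planes. Then $(\cK_t,\cG_t)$ and $(\cG_t,\cD)$ are admissible, and
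\[
\Mor(A_\alpha)-\Mor(A_\beta)=\Mas(\cK_t,\cG_t)+\Mas(\cG_t,\cD)+d,
\]
where $d$ does not depend on the realizations and $-\Var^-(r)\le d\le\Var^+(r)$. Moreover, the following assertions hold.

(i) If Hypothesis \ref{h2} holds and $r$ is constant, then the assumptions on $\cK_t$ and $A_t^D$ are satisfied, and $d=0$.

(ii) If the operators $A_t$ have a common lower bound, then $\Mas(\cG_t,\cD)=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:static}, $\Mor(A_t^D)$ and $\iota(\cK_t,\cG_t,\cD)$ are finite. Propositions \ref{p:horm} and \ref{p:static} give admissibility and the formula, with
\[
d=\Mor(A_\alpha^D)-\Mor(A_\beta^D)-\Mas(\cK_t,\cD).
\]
Since $\Spec(A_t^D)\subset(-c,\infty)$, the first two terms add up to $\SF(A_t^D)$. The bounds on $d$ follow from Theorem \ref{t:sf}. Assertion (i) follows from Lemma \ref{l:pde}(iii) and Proposition \ref{p:cont}.

To prove (ii), let $-\eta<0$ be an eigenvalue of $T(\cG_t,\cD)$. By property (b), $\cG_t^\eta\cap\cD\ne\{0\}$, so $f=\eta g$ for some nonzero $(f,g)\in\cG_t$. Then $\la g,f\ra=\eta^{-1}\|f\|^2$, and Proposition \ref{p:static} gives $\eta\ge1/C$. Hence all terms in \eqref{mas} vanish if the $\eps_j$ are chosen below $1/C$.
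\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 3.3]{LS}, both (i) and (ii) apply, and we recover \eqref{LS} with the index of Definition \ref{d:mas}. In Theorem \ref{t:morse}, however, zero may lie in the essential spectrum of $A_t$, and $\dom A_t$ need not lie in $H^1(\Omega)$.

The term $\Mas(\cG_t,\cD)$ cannot be omitted, as Rellich's classical example shows. Take $-u''$ on $(0,1)$ with $u(0)=0$ and $tu'(1)=u(1)$, $0\le t\le1/2$. The planes $\cK_t$ and $\cG_t$ are always transversal, but the Morse index is $0$ for $t=0$ and $1$ for $t>0$.
\end{remark}

\section{Non-Fredholm boundary conditions and the Maslov index}\label{s5}

In this section $\cL$ does not depend on $t$. We begin with two examples of a type known in extension theory, cf.\ \cite{BM}.

\begin{example}\label{e:nf}
Let $\cL=-\Delta$ on a bounded smooth domain in $\R^n$, $n\ge2$. We work in $H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)$, where $\cK$ is the graph of the Dirichlet-to-Neumann map $\Lambda_0$ for harmonic functions.

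The graph of $2\Lambda_0$ forms a Fredholm pair with $\cK$. The corresponding $H^1$-realization has compact resolvent, and its Morse index is infinite by Proposition \ref{p:static} and \eqref{chart}. So Theorem \ref{t:sf} does cover operators that are not semibounded.

Now let $\cG:=\{(f,\Lambda_0f-f):f\in H^{1/2}(\partial\Omega)\}$. Write $u\in D$ as $u_0+h$, with $u_0\in H^2(\Omega)\cap H_0^1(\Omega)$ and $h$ harmonic. The condition $\Tr u\in\cG$ means that $\gD h=-\gN u_0$. Since $\gN$ maps $H^2(\Omega)\cap H_0^1(\Omega)$ onto $H^{1/2}(\partial\Omega)$, the symmetric operator $A_\cG$ is bijective and $\Tr(\dom A_\cG)=\cG$. Furthermore,
\[
\la A_\cG u,u\ra=\|\nabla u_0\|^2_{L^2(\Omega)}+\|\gD u\|^2_{L^2(\partial\Omega)}.
\]
Thus $A_\cG$ is a positive invertible $H^1$-realization with compact resolvent. But $\cK+\cG=\{(f,g):g-\Lambda_0f\in H^{1/2}(\partial\Omega)\}$ is not closed, so $(\cK,\cG)$ is not a Fredholm pair. This contradicts \cite[Theorem 3.2(ii)]{LS}, whose proof computes the codimension of the closure of $\cK+\cG$.
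\end{example}

The construction below uses rank one perturbations along a weakly null family of vectors, as does Fuglede's example reported in \cite{BLP}.

\begin{theorem}\label{t:sharp}
Let $A$ be an $H^1$-realization with $0\notin\Spec(A)$. Assume that $\cG:=\cG(A)$ is Lagrangian and that $(\cK,\cG)$ is not a Fredholm pair. Let $\mathcal U$ be any neighbourhood of $\cG$ in the space of Lagrangian planes.

(i) There is a norm resolvent continuous loop of Fredholm $H^1$-realizations $A_t$, based at $A$, such that $\cG(A_t)$ is a continuous loop in $\mathcal U$ and $\SF(A_t)=\pm1$.

(ii) If $A\ge0$, there are $H^1$-realizations $A_t\ge-1$, $0\le t\le1$, with $A_0=A$ and $0\notin\Spec(A_t)$, such that $\cG(A_t)$ is a continuous path in $\mathcal U$, $\cK\cap\cG(A_t)=\{0\}$ for all $t$, and $\Mor(A_t)=1$ for $t>0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We find solutions that almost satisfy the boundary conditions. By \eqref{dimker}, $r=0$ and $T:=T(\cK,\cG)$ is injective, while $0\in\Spec(T)$. Hence there is a sign $\sigma$ such that $E_T(\sigma(0,\eps))$ is infinite dimensional for all $\eps>0$. Fix a small $\eta>0$ and choose orthonormal vectors $x_{1/j}\in E_T(\sigma(0,\eta/(j+1)))$, $j\ge1$. Linear interpolation gives nonzero vectors $x_s\in E_T(\sigma(0,\eta s))$, $0<s\le1$. The number $\tau_s:=\la Tx_s,x_s\ra$ has the sign $\sigma$, and $\|Tx_s\|^2\le\eta s|\tau_s|$.

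Let $h_s$ be the solution of $\cL h_s=0$ with $\Tr h_s=x_s$. If $u\in\dom A$ and $\Tr u=a-J(Ta+b)$, then \eqref{green2} gives
\begin{equation}\label{pairing}
\la Au,h_s\ra=\omega(\Tr u,x_s)=\la a,Tx_s\ra .
\end{equation}
By the closed graph theorem, $C:=\|\Tr A^{-1}\|<\infty$. Taking $u=A^{-1}h_s$, we obtain
\begin{equation}\label{small}
\|h_s\|^2\le C^2\|Tx_s\|^2\le C^2\eta s|\tau_s| .
\end{equation}

\textbf{Step 2.} We perturb $T$. Let $B_s:=\tau_s^{-1}\la\cdot,Tx_s\ra Tx_s$ and $B_0:=0$. These operators are self-adjoint and norm continuous in $s$, and $\|B_s\|\le\eta s$. For $0\le\kappa\le2$ let $\cG_{s,\kappa}$ be given by \eqref{T} with $T-\kappa B_s$ in place of $T$. These Lagrangian planes depend continuously on $(s,\kappa)$ and lie in $\mathcal U$ if $\eta$ is small. For $s>0$,
\begin{equation}\label{Gsk}
\cG_{s,\kappa}=\{z+\zeta x_s:z\in\cG,\ \zeta\in\C,\ (1-\kappa)\tau_s\zeta=\kappa\,\omega(z,x_s)\}.
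\end{equation}
Indeed, $(T-\kappa B_s)a'=Ta$, where $a=a'-\zeta x_s$ and $\zeta=\kappa\tau_s^{-1}\la a',Tx_s\ra$. In terms of $a$, the last equation is the one in \eqref{Gsk}.

Let $A_{s,\kappa}$ be the restriction of $\cL$ to $\Tr^{-1}(\cG_{s,\kappa})$. By \eqref{pairing} and \eqref{Gsk}, its graph is
\[
\{(A^{-1}w+\zeta h_s,w):w\in L^2(\Omega),\ \zeta\in\C,\ (1-\kappa)\tau_s\zeta=\kappa\la w,h_s\ra\}.
\]
This is the image of the self-adjoint relation
\[
(\{0\}\times h_s^\perp)\oplus\C\big(\kappa\|h_s\|^2h_s,(1-\kappa)\tau_sh_s\big)
\]
under the map $(v,w)\mapsto(v+A^{-1}w,w)$, which preserves self-adjointness. So $A_{s,\kappa}$ is an $H^1$-realization, and it is norm resolvent continuous for $s>0$. Its graph meets that of $A$ in a subspace of codimension at most one, so it is Fredholm. A dense subspace meets a closed hyperplane in a dense subset. Applying this to $\Tr(\dom A)\times\C$ in \eqref{Gsk} gives $\cG(A_{s,\kappa})=\cG_{s,\kappa}$. Finally, $\ker A_{s,1}=\C h_s$, and
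\begin{equation}\label{inv}
A_{s,\kappa}^{-1}=A^{-1}+\frac{\kappa}{(1-\kappa)\tau_s}\la\cdot,h_s\ra h_s,\qquad\kappa\ne1.
\end{equation}

\textbf{Step 3.} To prove (i), first let $\kappa$ run from $0$ to $2$ with $s=1$, and then let $s$ run from $1$ to $0$ with $\kappa=2$. By \eqref{small} and \eqref{inv}, $\|A_{s,2}^{-1}-A^{-1}\|\le2C^2\eta s$, so this is a continuous loop. All its operators are invertible except $A_{1,1}$. For $\kappa$ near $1$ the operator $A_{1,\kappa}$ has exactly one eigenvalue near zero, and by \eqref{inv} its sign is that of $\sigma(1-\kappa)$. The spectral flow is therefore $-\sigma$.

\textbf{Step 4.} Let $A\ge0$. Theorem \ref{t:morse}, applied to the constant path, gives $n(\cK,\cG;\eps)<\infty$ for some $\eps$. Hence $\sigma=+1$. Put $\theta:=\|A^{-1}\|+1$ and
\[
\kappa(t):=\Big(1-\frac{\|h_t\|^2}{\theta\tau_t}\Big)^{-1},\qquad A_t:=A_{t,\kappa(t)},\qquad0<t\le1.
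\]
By \eqref{small}, $1<\kappa(t)\le2$ if $\eta$ is small. So $\cG(A_t)$ is continuous and tends to $\cG$ as $t\to0$. By \eqref{inv}, $A_t^{-1}=A^{-1}-\theta\|h_t\|^{-2}\la\cdot,h_t\ra h_t$. The negative spectrum of this operator consists of one simple eigenvalue, which is at most $-1$. Thus $A_t\ge-1$ and $\Mor(A_t)=1$. Since $A_t$ is invertible, $\cK\cap\cG(A_t)=\{0\}$.
\end{proof}

By Example \ref{e:nf} and assertion (i), no locally constant function of loops of Lagrangian planes can equal the spectral flow for all $H^1$-realizations of the Laplacian. So the Fredholm assumption in Theorem \ref{t:sf} cannot be removed by any homotopy invariant extension of the Maslov index. Assertion (ii), applied to the same example, gives a family that satisfies the hypotheses of \cite[Theorem 3.3]{LS} and whose Morse index changes without any conjugate point. For this family Theorem \ref{t:morse} gives $\Mas(\cK,\cG(A_t))=-1$. The one-sided index records the negative eigenvalue of $T(\cK,\cG(A_t))$ that emerges from the essential spectrum at zero.

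\end{document}
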